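\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def \F {\mathcal{F}}
\def \N {\mathbb{N}}
\def \Z {\mathbb{Z}}

\begin{document}

\title{Weak product recurrence and dyadic intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Shao and Ye proved that the orbit closure of a weakly product
recurrent point has a dense set of minimal points. The difficulty is
to find a minimal point whose return times lie in a given thickly
syndetic set. In this paper such a point is defined by a single
recursion: on each maximal dyadic interval of the set, the sequence
repeats its own beginning. Its minimality is checked by one induction
with two cases.

Short proofs are also given that a $\{piecewise\ syndetic\}$-product
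recurrent point is minimal, of the zero entropy version of the first
theorem, and of the Glasscock--Le criterion for return time sets of
minimal points.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Dynamical preliminaries}

We write $\Z_+=\{0,1,2,\ldots\}$ and $\N=\{1,2,\ldots\}$. Intervals
are always intervals of $\Z_+$, and the length of an interval is its
cardinality. A {\em topological dynamical system} (t.d.s.) $(X,T)$
consists of a compact metric space and a continuous surjection of it.
For $x\in X$ and $U\subset X$ put $N(x,U)=\{n\in\Z_+:T^nx\in U\}$.

A point is {\em minimal} if it lies in a minimal non-empty closed
invariant set. Every orbit closure contains such a point. The system
is {\em transitive} if any non-empty open sets $U,V$ satisfy $U\cap
T^{-n}V\neq\emptyset$ for infinitely many $n$. A transitive system is
an {\em $M$-system} if its minimal points are dense, and an {\em
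$E$-system} if it carries a fully supported invariant probability
measure.

The shift on $\Sigma_2=\{0,1\}^{\Z_+}$ is denoted by $\sigma$. For
$y\in\Sigma_2$ and an interval $J$, $y|_J$ is the word that $y$ reads
along $J$. The cylinder $[w]$ is the set of sequences beginning with
the word $w$.

\subsection{Families and $\F$-recurrence}

A set $F\subset\Z_+$ is called
\begin{enumerate}
\item[$\bullet$] {\em syndetic} if it meets every interval of some
fixed length;
\item[$\bullet$] {\em thick} if it contains intervals of every length;
\item[$\bullet$] {\em piecewise syndetic} if, for some $L$, there are
arbitrarily long intervals in which every subinterval of length $L$
meets $F$;
\item[$\bullet$] {\em thickly syndetic} if $\{n:[n,n+\ell)\subset F\}$
is syndetic for every $\ell\in\N$.
\end{enumerate}
Let $\F_s$ and $\F_{ps}$ be the families of syndetic and of piecewise
syndetic sets. Given a family $\F$, a point $x$ is {\em
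$\F$-recurrent} when $N(x,U)\in\F$ for all neighborhoods $U$ of $x$,
and {\em recurrent} when all these sets are infinite. By Gottschalk's
theorem the $\F_s$-recurrent points are exactly the minimal ones (see
\cite{F}).

\subsection{Product recurrence and weak product recurrence}

Following \cite{DSY}, we call $x$ {\em $\F$-product recurrent}
($\F$-PR) if $(x,y)$ is recurrent whenever $y$ is an $\F$-recurrent
point of some t.d.s. The $\F_s$-PR points are also called {\em weakly
product recurrent}.

Furstenberg \cite{F} showed that $x$ is distal if and only if its
pairing with every recurrent point is recurrent. Auslander and
Furstenberg \cite{AF} asked whether it suffices to pair $x$ with
minimal points. Haddad and Ott \cite{HO} showed that it does not: an
$\F_s$-PR point need not even be minimal. Dong, Shao and Ye then
proved that its orbit closure is nevertheless an $M$-system
\cite[Theorem 4.5]{DSY}. This is the theorem that we reprove.

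\subsection{Earlier proofs}

The theorem rests on the following fact \cite[Proposition 4.4]{DSY}:
if $F$ is thickly syndetic, then $N(y,[1])\subset F\cup\{0\}$ for some
minimal point $y\in[1]$. The proof in \cite{DSY} refines a
construction of Huang and Ye \cite{HY}. It builds infinitely many
sequences, each obtained by overwriting parts of the previous one. At
each stage the words of all lower levels must be put back, so that
their gap bounds survive in the limit.

Several stronger results now contain this fact. As noted in
\cite{GL2}, it follows from the description of interpolation sets for
minimal systems \cite{GW,KLMPR}. Glasscock and Le \cite{GL1}
characterized the sets containing the return times of a minimal point,
by means of an auxiliary ``shift-punch'' system. Li and Yang \cite{LY}
extended that characterization to countable groups. They build finite
patterns in stages, pack copies of the earlier patterns in decreasing
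order of level, and carry two covering invariants through the
induction.

\subsection{Main results of the paper}

We give a complete proof that the orbit closure of an $\F_s$-PR point
is an $M$-system (Theorem \ref{orbitM}). The point $y$ is defined
directly from $F$ by formula \eqref{rule}. There are no stages, no
parameters to choose in the definition, no overwriting and no passage
to a limit. The reason is that two dyadic intervals never overlap
partially, so the boundary effects that the constructions of
\cite{DSY,LY} have to control do not occur.

Copying initial words of $y$ into long intervals of $F$ is the idea of
\cite{HY,DSY}. Giving priority to longer copies is also a feature of
\cite{LY}, dyadic scales are also used in \cite{GL1}, and the
decomposition of a set into maximal dyadic intervals is the classical
one of Whitney and Calder\'on--Zygmund. What is new here, to our
knowledge, is that this decomposition alone makes the copying rule
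produce a minimal point.

We also reprove that $\F_{ps}$-PR points are minimal (Theorem
\ref{thickM}), the zero entropy version of Theorem \ref{orbitM}
(Theorem \ref{orbitE}), and the criterion of Glasscock and Le (Theorem
\ref{GL}).

\subsection{Organization of the paper}

Section 2 contains the whole proof of the main theorem and uses
nothing from the later sections. Section 3 treats $\F_{ps}$-product
recurrence, and Section 4 treats zero entropy. In Section 5 we apply
the recursion to the results of \cite{GW,KLMPR} and \cite{GL1}.

\section{$\F_s$-product recurrent points}

In this section we prove the main theorem. We first reduce it to a
statement about sequences, along the lines of \cite{DSY}, and then
prove that statement.

\subsection{$\F_s$-product recurrence}

\begin{prop}\label{tsyn}
If $F\subset\N$ is thickly syndetic, then there is an $\F_s$-recurrent
point $y\in\Sigma_2$ with $y(0)=1$ and $N(y,[1])\subset F\cup\{0\}$.
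\end{prop}

The proof is in the next subsection. Granting it, we obtain

\begin{thm}\label{orbitM}
Let $(X,T)$ be a t.d.s. and let $x\in X$ be $\F_s$-PR. Then the orbit
closure of $x$ is an $M$-system.
\end{thm}

\begin{proof}
Pairing $x$ with a fixed point shows that $x$ is recurrent. So its
orbit closure is a transitive t.d.s., and we may assume that this is
$X$. Let $M$ be the closure of the set of minimal points. Since $M$ is
closed and invariant, it suffices to show that $x\in M$.

Suppose not. Take an open $U\ni x$ with $\overline U\cap M=\emptyset$,
and let $F=\Z_+\setminus N(x,U)\subset\N$. For $\ell\in\N$ the open
set $W=\bigcap_{i<\ell}T^{-i}(X\setminus\overline U)$ contains all
minimal points, so every orbit enters it. By compactness
$X=\bigcup_{i\le L}T^{-i}W$ for some $L$, and hence $N(x,W)$ is
syndetic. As $[n,n+\ell)\subset F$ for each $n\in N(x,W)$, the set $F$
is thickly syndetic.

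The point $y$ of Proposition \ref{tsyn} now satisfies $N(x,U)\cap
N(y,[1])=\{0\}$. Thus $(x,y)$ is not recurrent, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{tsyn}}\label{proof}

A {\em dyadic interval} is an interval $[a,a+2^k)$ with $k\in\Z_+$ and
$a\in2^k\Z_+$. Two dyadic intervals are either disjoint or nested, and
every interval of length $2^{k+1}$ contains a dyadic interval of
length $2^k$.

Call the maximal dyadic intervals contained in $F$ the {\em blocks}.
A dyadic interval that contains $n$ but not $0$ has length at most
$n$. Since $0\notin F$, it follows that each dyadic interval in $F$
lies in a unique block. Define
\begin{equation}\label{rule}
y(n)=\begin{cases}
1, & n=0,\\
y(n-a), & n\text{ lies in a block with least element }a,\\
0, & \text{otherwise.}
\end{cases}
\end{equation}
This is a valid recursion because $a\ge1$. It says that on each block
$y$ repeats its own beginning. Clearly $N(y,[1])\subset F\cup\{0\}$.

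Fix $j\in\Z_+$ and let $w=y|_{[0,2^j)}$. We have to show that
$N(y,[w])$ is syndetic. Since $F$ is thickly syndetic, there is $m$
such that every interval of length $2^m$ contains an interval of
length $2^{j+1}$ lying in $F$. Hence
\begin{equation}\label{meet}
\text{each dyadic interval of length $2^m$ meets a block of length
$\ge2^j$.}
\end{equation}
We show by induction on $\min J$ that $w$ occurs in $y|_J$ for every
dyadic interval $J$ of length $2^m$.

\medskip
\noindent{\bf Case 1:} $J$ lies in a block. The least element $a$ of
that block is a positive multiple of $2^m$. So $J-a$ is an earlier
dyadic interval of length $2^m$, and $y|_J=y|_{J-a}$ contains $w$ by
the induction hypothesis.

\medskip
\noindent{\bf Case 2:} $J$ lies in no block. Then every block that
meets $J$ is contained in $J$. By \eqref{meet} one of these blocks has
length at least $2^j$, and on it $y$ begins with $w$.

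\medskip
Thus every interval of length $2^{m+1}$ contains an occurrence of $w$,
and $y$ is $\F_s$-recurrent. \hfill$\square$

\begin{rem}
Let $F=\N\setminus\{1,2,4,8,\ldots\}$. The blocks are the intervals
$[2^k+2^i,2^k+2^{i+1})$ with $0\le i<k$, so \eqref{rule} deletes the
two leading ones from the binary expansion of $n$. Therefore
$y=1001\,0110\,0110\,1001\cdots$ is the Thue--Morse sequence. In
particular the orbit closure of $y$ need not be weakly mixing. The
point built in \cite{DSY} does have this extra property
\cite[Remark 4.8]{DSY}, but it plays no part in Theorem \ref{orbitM}.
\end{rem}

\section{$\F_{ps}$-product recurrent points}

In this section we prove the companion result \cite[Theorem 3.4]{DSY}.
Oprocha and Zhang \cite{OZ} later showed that $\F_{ps}$-PR points are
even distal. Here the copies can be placed on disjoint intervals, so
no dyadic structure is needed. The construction is that of
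\cite[Proposition 3.3]{DSY} rewritten as a recursion; a similar
recursion appears in \cite[Section 3]{Wu}.

\begin{prop}\label{thick}
If $F\subset\N$ is thick, then there is an $\F_{ps}$-recurrent point
$y\in\Sigma_2$ with $y(0)=1$ and $N(y,[1])\subset F\cup\{0\}$.
\end{prop}

\begin{proof}
Choose pairwise disjoint intervals $I_{\ell,r}\subset F$ of length
$\ell r$, for $\ell,r\in\N$. Put $y(0)=1$, put
$$y(a+t)=y(t\bmod\ell)\qquad\text{for } a=\min I_{\ell,r},\quad
0\le t<\ell r,$$
and put $y(n)=0$ elsewhere. This is a valid recursion since $a\ge1$.
On $I_{\ell,r}$ the word $w=y|_{[0,\ell)}$ is repeated $r$ times. As
$r$ is arbitrary, $N(y,[w])$ is piecewise syndetic.
\end{proof}

\begin{thm}\label{thickM}
Every $\F_{ps}$-PR point is minimal.
\end{thm}

\begin{proof}
A non-minimal point $x$ has a neighborhood $U$ for which
$F=\Z_+\setminus N(x,U)$ is thick. With $y$ as in Proposition
\ref{thick} we get $N(x,U)\cap N(y,[1])=\{0\}$, so $x$ is not
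$\F_{ps}$-PR.
\end{proof}

\section{$\F$-product recurrence for zero entropy}

In this section we show that the same point \eqref{rule} also gives
\cite[Theorem 5.5]{DSY}. A point $x$ is {\em $\F_s$-PR$_0$} if $(x,y)$
is recurrent for every minimal point $y$ whose orbit closure has zero
entropy. For $z\in\Sigma_2$ let $p_z(n)$ be the number of words of
length $n$ in $z$. The entropy of the orbit closure of $z$ is
$h(z)=\lim_n\frac1n\log p_z(n)$.

\begin{prop}\label{entropy}
The point $y$ defined by \eqref{rule} satisfies $h(y)\le h(1_F)$.
\end{prop}

\begin{proof}
Let $q_m$ be the number of words $y|_J$ with $J$ dyadic of length
$2^m$. For each such word take the leftmost $J$ that carries it. By
the argument of Case 1, $J$ lies in no block. So the blocks meeting
$J$ are exactly the maximal dyadic subintervals of $J$ contained in
$F$, and their positions in $J$ can be read off from $1_F|_J$. If
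$0\notin J$, these positions determine $y|_J$. Hence $q_m\le
1+p_{1_F}(2^m)$.

An interval of length $r2^m$ is covered by $r+1$ consecutive dyadic
intervals of length $2^m$, so $p_y(r2^m)\le2^mq_m^{r+1}$. Letting
$r\to\infty$ gives $h(y)\le2^{-m}\log(1+p_{1_F}(2^m))$. Now let
$m\to\infty$.
\end{proof}

We use the following standard criterion \cite[Lemma 3.6]{HPY}: the
orbit closure of a recurrent point $x$ is an $E$-system if and only if
$N(x,U)$ has positive upper Banach density for every neighborhood $U$
of $x$.

\begin{thm}\label{orbitE}
If $x$ is $\F_s$-PR$_0$, then its orbit closure is an $E$-system.
\end{thm}

\begin{proof}
As before, $x$ is recurrent. Suppose that $N(x,U)$ has upper Banach
density zero for some neighborhood $U$ of $x$, and let
$F=\Z_+\setminus N(x,U)$. For each $\epsilon>0$ and all large $n$,
every word of length $n$ in $1_F$ has at most $\epsilon n$ zeros.
Hence $F$ is thickly syndetic, and $p_{1_F}(n)\le\sum_{i\le\epsilon
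n}\binom ni$ gives $h(1_F)=0$. By Propositions \ref{tsyn} and
\ref{entropy} there is a minimal point $y\in[1]$ with $h(y)=0$ and
$N(x,U)\cap N(y,[1])=\{0\}$, a contradiction.
\end{proof}

\section{More discussions}

The induction in Subsection \ref{proof} uses only three things: the
blocks are disjoint dyadic intervals avoiding $0$, they satisfy
\eqref{meet}, and $y$ repeats its beginning on each of them. In this
section we draw two consequences.

\subsection{Interpolation sets}

The values of $y$ off the blocks are irrelevant to the induction. Let
$I\subset\Z_+$ be a set that is not piecewise syndetic, so that
$F=\N\setminus I$ is thickly syndetic. Prescribe arbitrary values on
$I\cup\{0\}$ in a compact metric space $K$, and fill in $F$ by the
middle line of \eqref{rule}. Every initial word of the resulting
sequence recurs with bounded gaps, so it is a minimal point of
$K^{\Z_+}$. This recovers the result of \cite{GW,KLMPR} that $I$ is an
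interpolation set for minimal systems.

\subsection{The criterion of Glasscock and Le}

Let $0\in A\subset\Z_+$, and assume that
\begin{equation}\label{cond}
S_E=\{n\in\Z_+:n+E\subset A\}\ \text{ is syndetic for every finite
}E\subset A.
\end{equation}

\begin{lem}\label{aligned}
Under \eqref{cond}, $S_E\cap q\Z_+$ is syndetic for every finite
$E\subset A$ and every $q\in\N$.
\end{lem}

\begin{proof}
Let $R(E)$ be the image of $S_E$ in $\Z/q\Z$. Enlarging $E$ shrinks
$S_E$, so we may assume that $R(E')=R(E)$ for all finite $E'$ with
$E\subset E'\subset A$. For $c\in S_E$ the set $E'=E\cup(E+c)$ lies in
$A$, and $S_{E'}+c\subset S_E$. Hence $R(E)+c\subset R(E)$, and $R(E)$
is a subgroup.

Choose a finite set $C$ with $0\in C\subset S_E$ that maps onto
$R(E)$. Then $E+C\subset A$, so $S_{E+C}$ is syndetic. Each $n\in
S_{E+C}$ satisfies $n+C\subset S_E$. In particular $n\in S_E$, so $q$
divides $n+c$ for some $c\in C$. Thus $S_E\cap q\Z_+$ has a point
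within distance $\max C$ of each point of $S_{E+C}$.
\end{proof}

The following is the difficult implication of \cite[Theorem B]{GL1}.

\begin{thm}\label{GL}
Under \eqref{cond}, there is a minimal point $y\in\Sigma_2$ with
$y(0)=1$ and $N(y,[1])\subset A$.
\end{thm}

\begin{proof}
Call a dyadic interval $[a,a+2^k)$ {\em admissible} if $a>0$ and
$a+(A\cap[0,2^k))\subset A$. Take the maximal admissible intervals as
the blocks, and define $y$ by \eqref{rule}. If $n>0$ and $y(n)=1$,
then $n$ lies in a block $[a,a+2^k)$ and $y(n-a)=1$. By induction
$n-a\in A$, and admissibility gives $n\in A$.

Lemma \ref{aligned} with $E=A\cap[0,2^j)$ and $q=2^j$ shows that the
admissible intervals of length $2^j$ occur with bounded gaps. So
\eqref{meet} holds for some $m$, and the induction of Subsection
\ref{proof} shows that $y$ is minimal.
\end{proof}

\end{document}
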